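\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{RE}{Running Example}

\def\a{\alpha} \def\b{\beta} \def\s{\sigma}
\def\bC{\mathbb C} \def\bP{\mathbb P} \def\bQ{\mathbb Q} \def\bR{\mathbb R}
\def\bc{\mathbf c} \def\bi{\mathbf i}
\def\cC{\mathcal C} \def\cO{\mathcal O} \def\cY{\mathcal Y}
\def\fg{\mathfrak g} \def\fh{\mathfrak h} \def\fp{\mathfrak p}
\def\fs{\mathfrak s} \def\fsl{\mathfrak{sl}}
\def\ttE{\mathtt E} \def\ttH{\mathtt H} \def\ttY{\mathtt Y} \def\ttZ{\mathtt Z}
\def\tSL{\mathrm{SL}} \def\tSU{\mathrm{SU}} \def\tIm{\mathrm{Im}\,}

\begin{document}

\title[Lines and polydiscs in flag varieties]
{Lines and polydiscs in flag varieties: short proofs of the theorems of
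Kerr and Robles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Robles constructed rational nilpotent orbits on a Mumford--Tate
domain $D\subset G/P$ from strongly orthogonal roots, and compared the kernel
of the Griffiths--Yukawa coupling with the lines on $G/P$. We give short proofs
of their theorems from textbook Lie theory. The nilpotent orbits are read off
from one formula on a polydisc, without induction. The results on the coupling
are obtained without the Landsberg--Manivel classification of lines. One of
them needs a further hypothesis when $G/P$ is a product, and we determine the
exact condition.
\end{abstract}

\maketitle

\section{Introduction}

The paper \cite{KR} of Kerr and Robles studies the Hodge theory of a
Mumford--Tate domain $D$ by means of its compact dual $\check D=G/P$. Its three
theorems concern
\begin{itemize}
\item the lines on $\check D$ and the Griffiths--Yukawa coupling
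\cite[Theorems 3.18 and 3.22]{KR}, and
\item the construction of nilpotent cones, and so of polarized $G_\bR$--orbits
in the boundary of $D$, by Cayley transforms \cite[Theorem 4.38]{KR}.
\end{itemize}
The last of these is the basis for the boundary computations of that paper.
Our purpose is to prove all three directly. Besides elementary properties of
root systems and highest weights, we use only the representation theory of
$\fsl_2$ and the facts about Borel subgroups stated in \S\ref{S:borel}. No
result of \cite{KR} is assumed. Sections \ref{S:GY} and \ref{S:cones} may be
read in either order.

\subsection*{Horizontal lines and the Griffiths--Yukawa kernel}

Let $\cC_o$ be the variety of horizontal lines on $\check D$ through a point
$o$, and let $\cY_U$ be the variety of horizontal directions in which the
Griffiths--Yukawa coupling of a $G$--module $U$ vanishes. Extending work of
Sheng and Zuo \cite{SZ} on Hermitian domains, \cite[Theorem 3.18]{KR} asserts
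that $\cC_o\subset\cY_U$ whenever $\cY_U\ne\emptyset$. We prove this for every
parabolic subgroup of a simple group and every $U$. The conventions of
\cite{KR} also allow $\check D$ to be a product, and there the assertion can
fail.

\begin{RE}\label{RE:1}
Let $G=\tSL_2\times\tSL_2$ and $\check D=\bP^1\times\bP^1\subset\bP^3$. The
horizontal directions are $\xi=a\,x^{-\a_1}+b\,x^{-\a_2}$, and
$\cC_o=\{ab=0\}$ consists of the two rulings. Let the factors of $G$ act on the
respective summands of $U=\mathrm{Sym}^3\bC^2\oplus\bC^2$, which has Hodge
numbers $(1,2,2,1)$. The coupling is a nonzero multiple of $a^3$. So
$\cY_U=\{a=0\}$ is nonempty and does not contain $\cC_o$.
\end{RE}

\noindent Theorem \ref{T:GY} gives a necessary and sufficient condition for
$\cC_o\subset\cY_U$ for every semisimple $G$. When $\check D$ is not a product,
the condition is $\cY_U\neq\emptyset$. Theorem \ref{T:adj} is the equality
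$\cC_o=\cY_U$ for adjoint varieties, \cite[Theorem 3.22]{KR}.

The proofs in \cite{KR} rest on Landsberg and Manivel's classification of lines
\cite[\S4]{LM}. They also use a reduction to maximal parabolics and, for the
equality, the second fundamental form and the fact that $\check D$ is cut out
by quadrics. We replace the projective geometry by the observation that a
horizontal line through $o$ contains a second point fixed by the grading torus
(Lemma \ref{L:lines}). We replace the reduction by the inequality
\eqref{E:ineq}. The principle behind the lemma, that the fixed points of a
torus on $G/P$ form closed orbits of its centralizer, is well known; see for
example \cite{HM,ORSW}. Two steps are kept from \cite{KR}: the appeal to
Borel's fixed point theorem in \S\ref{S:prfGY} is a form of their closed orbit
argument, and the identity \eqref{E:op} is theirs.

\subsection*{Nilpotent cones and polarized orbits}

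Strongly orthogonal horizontal roots $\b_1,\dots,\b_s$ determine, by successive
Cayley transforms, points $o=o_0,o_1,\dots,o_s$ of $\check D$. Theorem
\ref{T:cones}, which is \cite[Theorem 4.38]{KR}, attaches to $o_j$ a rational
nilpotent orbit in $j$ variables and identifies its weight filtration.

Kerr and Robles argue by induction on $j$. The induction carries a chain of
semisimple subgroups $G_j$, their parabolic subgroups, and open orbits $D_j$ in
their flag varieties, subject to three auxiliary hypotheses. At each stage it
applies a one-variable lemma inside the smaller flag variety. That lemma cites
a theorem of Schmid \cite{Sch}, and the constancy of the weight filtration on
the cone is taken from Cattani and Kaplan \cite{CK}. Robles \cite{Ro} later
obtained all polarizable orbits from a classification of horizontal
$\tSL_2$'s, and \cite{KPR} refers back to \cite{KR} for the present
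construction.

None of this is needed here. The roots give an equivariant map
$\iota:(\bP^1)^s\to\check D$ that takes the unit polydisc into $D$, and the
nilpotent orbit is
\begin{equation}\label{E:main}
  \exp\Big(\sum_{k\le j}z_kN_k\Big)\cdot o_j \ = \
  \iota\Big(\frac{1+\bi z_1}{1-\bi z_1},\dots,
            \frac{1+\bi z_j}{1-\bi z_j},0,\dots,0\Big),
  \qquad \bi=\sqrt{-1}.
\end{equation}

\begin{RE}
For $\bP^1\times\bP^1$ and the two simple roots, $\iota$ is the identity and
$D$ is the bidisc. The points are $o_0=(0,0)$, $o_1=(1,0)$ and $o_2=(1,1)$. For
$j=2$, \eqref{E:main} is the usual map from a product of upper half planes onto
$D$.
\end{RE}

\noindent The ingredients are classical. Polydiscs and partial Cayley
transforms come from the theory of bounded symmetric domains of Harish-Chandra,
Kor\'anyi and Wolf \cite{WK}; see also \cite{WZ}. Commuting $\tSL_2$'s are the
model for nilpotent orbits in the work of Cattani, Kaplan and Schmid
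\cite{CKS}. The case $s=1$ is the computation in \cite[Lemma 4.50]{KR}, and a
product of $\bP^1$'s appears in \cite[\S5.3]{KR} as an application of the
theorem. The simplification consists in starting from that product.

\section{Preliminaries}

We follow the notation of \cite{KR}. General references for roots and weights
are \cite{Bou,Hum}.

\subsection{Flag varieties and gradings}\label{S:flag}

Let $G$ be a connected complex semisimple group, with Cartan, Borel and
parabolic subgroups $H\subset B\subset P\neq G$. Passing to a finite cover
changes nothing below, so we take $G$ simply connected. Let $\a_1,\dots,\a_r$
be the simple roots, and fix a Chevalley basis of $\fg$, with root vectors
$x^\a$ and coroots $\ttH^\a=[x^\a,x^{-\a}]$. Thus
$\b(\ttH^\a)=2(\b,\a)/(\a,\a)$, where $(\cdot,\cdot)$ is the Killing form.

Put $I=\{i \mid x^{-\a_i}\notin\fp\}$. The \emph{grading element} $\ttE\in\fh$
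is defined by $\a_i(\ttE)=1$ for $i\in I$ and $\a_i(\ttE)=0$ otherwise. It is a
rational combination of coroots, so $\exp(\bC\ttE)$ is an algebraic torus. Let
$G^0\subset P$ be the centralizer of this torus, and $B^0=B\cap G^0$. For a
finite dimensional $G$--module $U$, write $U^a$ for the $\ttE$--eigenspace of
eigenvalue $a$. Then $\fg^\ell U^a\subset U^{a+\ell}$ and
$\fp=\bigoplus_{\ell\ge0}\fg^\ell$. The \emph{horizontal} tangent space of
$\check D=G/P$ at $o=P/P$ is identified with $\fg^{-1}$.

\subsection{Standard triples}\label{S:sl2}

A \emph{standard triple} $\{N^+,Y,N\}$ satisfies $[Y,N^+]=2N^+$, $[Y,N]=-2N$
and $[N^+,N]=Y$. An example is $\{x^\a,\ttH^\a,x^{-\a}\}$. On a finite
dimensional module the following hold \cite[\S7]{Hum}.
\begin{itemize}
\item[(a)] $Y$ is diagonalizable with integer eigenvalues. For $\ell\ge0$, the
maps $N^\ell$ and $(N^+)^\ell$ are isomorphisms between the eigenspaces for
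$\ell$ and $-\ell$.
\item[(b)] An eigenvector killed by $N^+$ has eigenvalue $\ell\ge0$ and is
killed by $N^{\ell+1}$. An eigenvector killed by $N$ has eigenvalue $\le0$.
\end{itemize}
The \emph{weight filtration} $W_\bullet(N)$ of $\fg$ is the unique finite
increasing filtration such that $NW_\ell\subset W_{\ell-2}$ and
$N^\ell:\mathrm{Gr}_\ell\to\mathrm{Gr}_{-\ell}$ is bijective for $\ell\ge0$. By
(a), $W_\ell(N)$ is the sum of the $Y$--eigenspaces of eigenvalue at most
$\ell$.

\subsection{Borel subgroups}\label{S:borel}

We use the following in \S\ref{S:GY} only; see
\cite[6.2.6, 6.2.7, 6.4.7]{Sp}.
\begin{itemize}
\item[(a)] A connected solvable linear algebraic group acting on a nonempty
projective variety has a fixed point.
\item[(b)] The Borel subgroups of a linear algebraic group are conjugate.
\item[(c)] The centralizer $Z$ of a torus $S\subset G$ is connected, and every
Borel subgroup of $G$ containing $S$ meets $Z$ in a Borel subgroup of $Z$.
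\end{itemize}
In particular $B^0$ is a Borel subgroup of $G^0$.

\subsection{The domain and its nilpotent orbits}\label{S:domain}

Define a conjugate-linear involution of $\fg$ by
\[
  \overline{\ttH^\a}=-\ttH^\a ,\qquad
  \overline{x^\a}=-(-1)^{\a(\ttE)}\,x^{-\a}.
\]
It preserves brackets, being the composite of conjugation of coordinates, the
Chevalley involution and $\exp(\pi\bi\,\mathrm{ad}\,\ttE)$. Let $\fg_\bR$ be
its fixed set, and let $\fg_\bQ$ be its fixed set in the $\bQ(\bi)$--span of
the Chevalley basis. This is the rational form of \cite[\S4.3]{KR}. Note that
\begin{equation}\label{E:Q}
  \bi\ttH^\b,\quad x^\b+x^{-\b},\quad \bi(x^\b-x^{-\b})\ \in\ \fg_\bQ
  \qquad\text{if $\b(\ttE)$ is odd.}
\end{equation}
Let $G_\bR\subset G$ be the connected subgroup with Lie algebra $\fg_\bR$. The
Mumford--Tate domain is $D=G_\bR\cdot o$. A point $g\cdot o\in\check D$ is
identified with the filtration $\mathrm{Ad}_g(F^\bullet_o)$ of $\fg$, where
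$F^p_o=\bigoplus_{\ell\ge p}\fg^\ell$.

Let $\s$ be the cone generated by commuting nilpotent elements
$N_1,\dots,N_j\in\fg_\bR$, and let $F^\bullet\in\check D$. Then
$\exp(\bC\s)\cdot F^\bullet$ is a \emph{nilpotent orbit} if
$N_kF^p\subset F^{p-1}$ for all $k,p$, and
$\exp(\sum z_kN_k)\cdot F^\bullet\in D$ when all $\tIm z_k\gg0$. These orbits
are the points of the \emph{boundary component} $B(\s)$.

\section{Horizontal lines and the Griffiths--Yukawa kernel}\label{S:GY}

\subsection{The two varieties}

Let $V$ be the irreducible module whose highest weight $\mu$ is the sum of the
fundamental weights indexed by $I$, and let $v\in V$ be a highest weight
vector. The stabilizer of $[v]$ is $P$, and $o\mapsto[v]$ gives the
\emph{minimal homogeneous embedding} $\check D\subset\bP V$. For
$0\ne\xi\in\fg^{-1}$ the vectors $v$ and $\xi v$ are independent, because
$\xi\notin\fp$. The variety of horizontal lines through $o$ is
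\[
  \cC_o \ = \ \{[\xi]\in\bP\fg^{-1} \mid
  \bP\,\mathrm{span}\{v,\xi v\}\subset\check D\}.
\]
Let $U=U^{m/2}\oplus U^{m/2-1}\oplus\cdots\oplus U^{-m/2}$ be a $G$--module,
with $m\ge0$ an integer and $U^{m/2}\ne0$. Its \emph{Griffiths--Yukawa
coupling} sends $\xi\in\fg^{-1}$ to $\xi^m:U^{m/2}\to U^{-m/2}$. The kernel
\[
  \cY_U \ = \ \{[\xi]\in\bP\fg^{-1} \mid \xi^m\,U^{m/2}=0\}
\]
is closed and $G^0$--stable.

\begin{theorem}\label{T:GY}
We have $\cC_o\subset\cY_U$ if and only if $\cY_U$ meets $\bP\fs$ for every
simple ideal $\fs\not\subset\fp$ of $\fg$. In particular, if there is only one
such ideal (for instance, if $\fg$ is simple or $P$ is maximal), then
$\cY_U\ne\emptyset$ implies $\cC_o\subset\cY_U$.
\end{theorem}

\begin{theorem}\label{T:adj}
Suppose that $\fg$ is simple and $V=\fg$, so that $\check D$ is a minimally
embedded adjoint variety. If $m=2$ and $\fg^0$ acts faithfully on $U^1$, then
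$\cC_o=\cY_U$.
\end{theorem}

\noindent The proofs are in \S\S\ref{S:prfGY}--\ref{S:prfadj}.

\subsection{Lines and fixed points}

The conclusions of the next two lemmas are known, \emph{cf.}\ \cite{LM} and
\cite[Proposition 3.26]{KR}.

\begin{lemma}\label{L:fix}
Every $B^0$--fixed point of $\bP\fg^{-1}$ is $[x^{-\a_i}]$ for some $i\in I$.
\end{lemma}

\begin{proof}
The point is fixed by $H$, so it is $[x^{-\b}]$ for a root with $\b(\ttE)=1$.
If $\b$ is not simple, it is a sum $\b'+\b''$ of positive roots, and we may
assume $\b'(\ttE)=0$. Then $x^{\b'}$ lies in the Lie algebra of $B^0$ and sends
$x^{-\b}$ to a nonzero multiple of $x^{-\b''}$, a contradiction.
\end{proof}

\begin{lemma}\label{L:lines}
For $0\ne\xi\in\fg^{-1}$ the following are equivalent:
\begin{itemize}
\item[(a)] $[\xi]\in\cC_o$;
\item[(b)] $[\xi]\in G^0\cdot[x^{-\a_i}]$ for some $i\in I$;
\item[(c)] $\xi^2v=0$.
\end{itemize}
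\end{lemma}

\begin{proof}
Assume (a). Then $[\xi v]\in\check D$, so its stabilizer $Q$ is parabolic.
Since $\xi v$ is an $\ttE$--eigenvector, the torus $\exp(\bC\ttE)$ lies in $Q$,
and hence in a Borel subgroup of $G$ contained in $Q$. By \S\ref{S:borel}(c),
some Borel subgroup of $G^0$ fixes $[\xi v]$. It also fixes $[\xi]$, because
$[\eta]\mapsto[\eta v]$ is a $G^0$--equivariant injection
$\bP\fg^{-1}\to\bP V$. Conjugating this subgroup to $B^0$ and applying Lemma
\ref{L:fix} gives (b).

Since $\mu(\ttH^{\a_i})=1$ for $i\in I$, \S\ref{S:sl2}(b) gives
$(x^{-\a_i})^2v=0$. As $G^0$ fixes $[v]$, (b) implies (c). Finally, (c) gives
$\exp(t\xi)v=v+t\,\xi v$, and (a) follows because $\check D$ is closed.
\end{proof}

\subsection{Proof of Theorem \ref{T:GY}}\label{S:prfGY}

Each simple ideal $\fs\not\subset\fp$ contains some $x^{-\a_i}$ with $i\in I$,
so $\cC_o$ meets $\bP\fs$. This proves ``only if''.

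Conversely, suppose $\cC_o\not\subset\cY_U$. By Lemma \ref{L:lines} there is an
$i\in I$ with $[x^{-\a_i}]\notin\cY_U$. Let $\fs$ be the simple ideal
containing $x^{-\a_i}$. We show that $\cY_U\cap\bP\fs$ is empty. We may assume
$m>0$, since otherwise $\cY_U=\emptyset$.

Choose a weight vector $u\in U^{m/2}$, of weight $\nu$, such that
$u'=(x^{-\a_i})^mu\in U^{-m/2}$ is nonzero. If $\b$ is a root with
$\b(\ttE)>0$, then $x^\b u=0$ and $x^{-\b}u'=0$. By \S\ref{S:sl2}(b),
\begin{equation}\label{E:ineq}
  0\ \le\ \nu(\ttH^\b)\ \le\ m\,\a_i(\ttH^\b).
\end{equation}
It follows that $i$ is the only node of $I$ in the Dynkin diagram of $\fs$. For
if $k$ were another, let $\b$ be the sum of the simple roots on the path from
$k$ to $i$, omitting $\a_i$. This is a root, being the sum over a connected
subdiagram. It has $\b(\ttE)>0$ and $(\a_i,\b)<0$, contrary to \eqref{E:ineq}.

By Lemma \ref{L:fix}, the closed $B^0$--stable set $\cY_U\cap\bP\fs$ therefore
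has no $B^0$--fixed point. By \S\ref{S:borel}(a) it is empty. \qed

\begin{remark}[Irreducible modules]
If $U$ is an irreducible faithful $\fg$--module, then $\cY_U\ne\emptyset$
implies $\cC_o\subset\cY_U$ for products as well. Indeed, suppose in the
argument above that $\fs'\not\subset\fp$ is a second simple ideal. For its
roots with $\b(\ttE)>0$, \eqref{E:ineq} gives $\nu(\ttH^\b)=0$, so
$x^{\pm\b}u=0$. These root vectors generate $\fs'$. So the
$\fs'$--invariants form a nonzero submodule of $U$, which is impossible.
\end{remark}

\subsection{Proof of Theorem \ref{T:adj}}\label{S:prfadj}

Here $\mu$ is the highest root, which is long. So for $i\in I$ the integer
$\a_i(\ttH^\mu)=(\a_i,\a_i)/(\mu,\mu)$ equals $1$, while $\a_i(\ttH^\mu)=0$ for
$i\notin I$. Thus $\ttE=\ttH^\mu$. By \S\ref{S:sl2}(a), the highest root vector
$x=x^\mu\in\fg^2$ maps $U^{-1}$ isomorphically onto $U^1$. It kills $U^0$ and
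$U^1$. Hence, for $\xi\in\fg^{-1}$ and $u\in U^1$,
\begin{equation}\label{E:op}
  [\xi,[\xi,x]]\,u \ = \ (\xi^2x-2\,\xi x\xi+x\xi^2)\,u \ = \ x\,\xi^2u .
\end{equation}
So $[\xi]\in\cY_U$ if and only if $[\xi,[\xi,x]]\in\fg^0$ kills $U^1$. By
faithfulness this means $[\xi,[\xi,x]]=0$, which is condition (c) of Lemma
\ref{L:lines}. \qed

\section{Nilpotent orbits from a polydisc}\label{S:cones}

\subsection{The construction}

Let $\b_1,\dots,\b_s$ be distinct roots with $\b_k(\ttE)=1$ that are
\emph{strongly orthogonal}: neither $\b_k+\b_l$ nor $\b_k-\b_l$ is a root. For
$0\le j\le s$ put
\[
  g_j=\prod_{k\le j}\exp\tfrac{\pi}{4}\big(x^{-\b_k}-x^{\b_k}\big),\qquad
  \bc_j=\mathrm{Ad}_{g_j},\qquad o_j=g_j\cdot o,\qquad \cO_j=G_\bR\cdot o_j .
\]
The point $o_j$ is the filtration ${}_jF^\bullet=\bc_j(F_o^\bullet)$. Let
$\ttY_j=\bc_j(\ttH^{\b_1}+\dots+\ttH^{\b_j})$, and let ${}_jW_\ell\subset\fg$
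be the sum of the $\ttY_j$--eigenspaces of eigenvalue at most $\ell$. These are
the objects of \cite[\S4.8]{KR}. We also use the same cones:
\[
  N_k=\tfrac{\bi}{2}\big(x^{-\b_k}-x^{\b_k}-\ttH^{\b_k}\big),\qquad
  \s_j=\bQ_{\ge0}N_1+\dots+\bQ_{\ge0}N_j .
\]

\begin{theorem}\label{T:cones}
Let $0\le j\le s$.
\begin{itemize}
\item[(a)] $\s_j$ is a $j$--dimensional cone of commuting nilpotent elements of
$\fg_\bQ$. If $j\ge1$, then $\s_{j-1}$ is one of its faces.
\item[(b)] $W_\bullet(N)={}_jW_\bullet$ for every $N$ in the relative interior
of $\s_j$.
\item[(c)] $\exp(\bC\s_j)\cdot o_j$ is a nilpotent orbit, and so a point of
$B(\s_j)$. Moreover, \eqref{E:main} holds, and this point lies in $D$ whenever
all $\tIm z_k>0$.
\end{itemize}
\end{theorem}

\noindent The same computation gives the following properties, which are also
stated in \cite[\S4.8]{KR}.

\begin{corollary}\label{C:orbits}
\emph{(a)} $(\fg_\bQ,{}_jF^\bullet,{}_jW_\bullet)$ is a $\bQ$--split mixed
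Hodge structure.

\emph{(b)} The limit of \eqref{E:main} as all $\tIm z_k\to\infty$ lies in
$\cO_j$. Thus $\cO_j$ is a polarized orbit.

\emph{(c)} For $j\ge1$, the orbit $\cO_j$ lies in the closure of $\cO_{j-1}$
and is different from $\cO_{j-1}$.
\end{corollary}

\subsection{Proof of Theorem \ref{T:cones}}

For $j=0$ the theorem says only that $o\in D$, so let $j\ge1$. By strong
orthogonality the triples $\{x^{\b_k},\ttH^{\b_k},x^{-\b_k}\}$ commute with one
another. As $\tSL_2(\bC)$ is simply connected, there is a homomorphism
$\rho:\tSL_2(\bC)^s\to G$ whose differential on the $k$--th factor is
\[
  \begin{pmatrix}a&b\\c&-a\end{pmatrix}\ \longmapsto\
  a\,\ttH^{\b_k}+b\,x^{\b_k}+c\,x^{-\b_k}.
\]
Then $g_j=\rho(\gamma,\dots,\gamma,1,\dots,1)$, with $\gamma$ in the first $j$
places, where
\[
  \gamma=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix},
  \qquad
  \gamma\begin{pmatrix}0&0\\1&0\end{pmatrix}\gamma^{-1}
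  =\frac12\begin{pmatrix}-1&-1\\1&1\end{pmatrix}.
\]
The second equation says that
\begin{equation}\label{E:N}
  N_k=\bc_j(\bi\,x^{-\b_k})\qquad\text{for }k\le j.
\end{equation}

(a) The $N_k$ are rational by \eqref{E:Q}. By \eqref{E:N} they are nilpotent,
commute, and are linearly independent. So $\s_j$ is a simplicial cone of
dimension $j$, with face $\s_{j-1}$.

(b) If $N=\sum_{k\le j}t_kN_k$ with all $t_k>0$, apply $\bc_j$ to the standard
triple
\[
  \Big\{\sum_{k\le j}(\bi t_k)^{-1}x^{\b_k},\ \ \sum_{k\le j}\ttH^{\b_k},\ \
  \sum_{k\le j}\bi t_k\,x^{-\b_k}\Big\}.
\]
The result is a standard triple $\{N^+,\ttY_j,N\}$, so
$W_\bullet(N)={}_jW_\bullet$ by \S\ref{S:sl2}.

(c) Since $x^{-\b_k}\in\fg^{-1}$, \eqref{E:N} gives
$N_k({}_jF^p)\subset{}_jF^{p-1}$.

Write $w$ for the point $(1:w)\in\bP^1$. The stabilizer of
$0=(0,\dots,0)$ in $\tSL_2(\bC)^s$ is the upper triangular subgroup. It is
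connected, and $\rho$ maps it into $P$ because $\ttH^{\b_k},x^{\b_k}\in\fp$. So
there is an equivariant holomorphic map
\[
  \iota:(\bP^1)^s\to\check D,\qquad \iota(A\cdot0)=\rho(A)\cdot o .
\]
By \eqref{E:Q}, $\rho$ maps the connected group $\tSU(1,1)^s$ into $G_\bR$. The
orbit of $0$ under this group is the polydisc $\{|w_k|<1\}$, so $\iota$ maps
the polydisc into $D$. Now $\gamma\cdot w=(1+w)/(1-w)$, and by \eqref{E:N}
\begin{align*}
  \exp\Big(\sum_{k\le j}z_kN_k\Big)\cdot o_j
  &= g_j\exp\Big(\sum_{k\le j}\bi z_k\,x^{-\b_k}\Big)\cdot o
   \ =\ g_j\cdot\iota(\bi z_1,\dots,\bi z_j,0,\dots,0)\\
  &= \iota\Big(\frac{1+\bi z_1}{1-\bi z_1},\dots,
               \frac{1+\bi z_j}{1-\bi z_j},0,\dots,0\Big).
\end{align*}
This is \eqref{E:main}. As $|1-\bi z|^2-|1+\bi z|^2=4\,\tIm z$, the point lies
in $D$ when all $\tIm z_k>0$. \qed

\subsection{Proof of Corollary \ref{C:orbits}}

(a) Conjugating $\mathrm{diag}(1,-1)$ by $\gamma$ shows that
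$\ttY_j=\sum_{k\le j}(x^{\b_k}+x^{-\b_k})\in\fg_\bQ$. Let
$\ttZ=\ttE-\frac12\sum_{k\le j}\ttH^{\b_k}$. This is a rational combination of
coroots, so $\overline\ttZ=-\ttZ$. It is killed by $\b_1,\dots,\b_j$, so
$\bc_j(\ttZ)=\ttZ$. Hence $\ttE_j=\bc_j(\ttE)$ equals $\ttZ+\frac12\ttY_j$, and
$\overline{\ttE_j}=\ttY_j-\ttE_j$. Both $\ttE_j$ and $\overline{\ttE_j}$ lie in
$\bc_j(\fh)$ and have integer eigenvalues on $\fg$. Their joint eigenspaces
$\fg^{p,q}$ satisfy
\[
  \overline{\fg^{p,q}}=\fg^{q,p},\qquad
  {}_jF^a=\bigoplus_{p\ge a}\fg^{p,q},\qquad
  {}_jW_\ell=\bigoplus_{p+q\le\ell}\fg^{p,q}.
\]
Each $\bigoplus_{p+q=\ell}\fg^{p,q}$ is an eigenspace of $\ttY_j$, and so is a
rational Hodge structure of weight $\ell$.

(b) We have $o_j=\iota(1,\dots,1,0,\dots,0)$, and the limit is
$\iota(-1,\dots,-1,0,\dots,0)$. The element
$\mathrm{diag}(\bi,-\bi)\in\tSU(1,1)$ takes $1$ to $-1$.

(c) The points $\iota(1,\dots,1,w,0,\dots,0)$, with $|w|<1$ in the $j$--th
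place, lie in $\cO_{j-1}$ and tend to $o_j$ as $w\to1$. To separate the orbits
we use the invariants $\dim\fg^{p,q}$ of Kerr and Pearlstein \cite{KP}. They
depend only on $\cO_j$, since they are determined by the numbers
$\dim({}_jF^p\cap\overline{{}_jF^q})$. But
\[
  \sum_{p,q}(p+q)^2\dim\fg^{p,q}\ =\ (\ttY_j,\ttY_j)
  \ =\ \sum_{k\le j}(\ttH^{\b_k},\ttH^{\b_k})
\]
increases strictly with $j$. \qed

\end{document}
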